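\documentclass[a4paper, 12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\setlist[enumerate]{topsep=3pt, itemsep=0pt, parsep=3pt}

\newcommand{\sub}[1]{\par\vspace{6pt}\noindent\textbf{#1}\hspace*{0.5em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Bsa}{\mathcal B^{\mathrm{sa}}(H)}
\newcommand{\RK}{\mathcal R_K^{\mathrm{sa}}(H)}
\newcommand{\chip}{\mathbf 1_{[0,+\infty)}}
\DeclareMathOperator{\sign}{sign}

\title{Spectral Sections without Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

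\begin{document}

\maketitle

\begin{abstract}
By a theorem of Prokhorova, a Riesz continuous family of self-adjoint operators with compact resolvents
over any topological space has a spectral section exactly when it is homotopic to an invertible family,
and each of its generalized spectral sections can be uniformly approximated by spectral sections.
We give a short elementary proof of this theorem and of its $\Z_2$-graded version.
All the objects are defined by global formulas, using the sign of an invertible operator
and the minimum of a function over a compact space.
The proof involves no fiber bundles, paracompactness, or partitions of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

We fix a separable infinite-dimensional complex Hilbert space $H$
and a topological space $X$, on which no conditions are imposed.
Projections are orthogonal, and continuity of a family of bounded operators refers to the operator norm.
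We write $\Bsa$ for the bounded self-adjoint operators on $H$
and $\RK$ for the (unbounded) self-adjoint operators with compact resolvents.
The latter set carries the \emph{Riesz topology}, pulled back from $\Bsa$ by the bounded transform
$f(A)=A(1+A^2)^{-1/2}$.

\sub{Spectral sections.}
Consider a Riesz continuous family $\A\colon X\to\RK$.
Following Melrose and Piazza \cite{MP1}, we call a continuous family of projections $P=(P_x)$
a \emph{spectral section} for $\A$ if, for some continuous \emph{cut-off function} $r\colon X\to(0,+\infty)$
and all $x\in X$,
\begin{equation}\label{eq:ss}
 \A_x\xi=\lambda\xi \quad\Longrightarrow\quad
 P_x\xi=\begin{cases} \xi & \text{if } \lambda\geq r(x),\\ 0 & \text{if } \lambda\leq -r(x).\end{cases}
\end{equation}

\sub{Generalized spectral sections.}
A weaker notion is due to Dai and Zhang, see \cite{DZ}.
As in \cite{Pr}, a \emph{generalized spectral section} for $\A$ will mean a continuous family of projections $P$
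such that all the differences $P_x-\chip(\A_x)$ are compact.

\sub{Compact base spaces.}
For compact $X$, the only obstruction to a spectral section is the index of $\A$ in $K^1(X)$
\cite[Proposition 1]{MP1}.
Wu and Leichtnam--Piazza \cite{LP} carried the theory over to Hilbert modules over unital $C^*$-algebras.
There the existence of a spectral section amounts to lifting a projection from the Calkin algebra
\cite[Section 3.1]{Wa}, and such lifts can be continued along norm continuous paths \cite{Bl, NSW}.
This does not settle the non-compact case,
since a homotopy over a non-compact $X$ need not be continuous in time uniformly in $x$.

\sub{Arbitrary base spaces.}
The general case was settled by Prokhorova \cite[Theorem 4.4]{Pr}.
Our purpose is to give a simpler proof of her result, which reads as follows.

\medskip\noindent
\textbf{Theorem \ref{thm:ss}.}
{\itshape For every topological space $X$ and every Riesz continuous family $\A\colon X\to\RK$,
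each of the following properties implies the other two:
\begin{enumerate}
 \item There is a spectral section for $\A$.
 \item There is a generalized spectral section for $\A$.
 \item A Riesz continuous homotopy in $\RK$ joins $\A$ to a family of invertible operators.
\end{enumerate}
Moreover, given $\eps>0$, every generalized spectral section $P$ for $\A$ can be deformed,
through generalized spectral sections, to a spectral section $Q$ with $\sup_x\norm{Q_x-P_x}<\eps$.}

\medskip
The same argument gives the $\Z_2$-graded version \cite[Theorem 6.6]{Pr}; this is Theorem \ref{thm:ss1} below.

In \cite{Pr} the implication $(3\Rightarrow2)$ is obtained by showing that generalized spectral sections
form a locally trivial bundle over $\RK$ and then invoking Stone's paracompactness theorem
and Hurewicz's uniformization theorem \cite{Hur}.
For $(2\Rightarrow1)$, sharp spectral truncations of $P$ are constructed locally and glued by a partition of unity,
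and a second partition of unity produces the cut-off function.
Ivanov \cite[Theorems 5.2 and 6.1]{Iv1} proved related results over paracompact bases,
in the wider setting of Hilbert bundles, using classifying spaces of topological categories and open coverings of the base.
His shorter account \cite{Iv2} refers to \cite{MP1} and \cite{Iv1} for the counterparts of these two implications.

\sub{The method.}
Put $a=f(\A)$ and $s=2P-1$. Each non-trivial implication comes from one formula:
\begin{align*}
 (3\Rightarrow2) &\qquad s_{n+1}=\sign(s_n+a_{n+1}-a_n), \\
 (2\Rightarrow3) &\qquad a_t=(1-t)a+ts, \quad 0\leq t\leq 2/3, \\
 (2\Rightarrow1) &\qquad 2Q-1=\sign\bigl(a+e(s-a)e\bigr).
\end{align*}
In the first line the $a_n$ are successive stages of a homotopy,
and in the last line $e$ is a compactly supported continuous function of $\A$.
The length of the time step and the size of the support have to depend continuously on $x$.
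Our main observation is that both are supplied by the same minimum over a compact space (Lemma \ref{lem:delta}).
For the time step this space is the square $[0,1]^2$,
and for the support it is the unit ball of $H$ in the weak topology.
Nothing is constructed locally, so nothing has to be glued.
The only outside facts we use are elementary spectral theory and weak compactness of the ball.

Several ingredients are old.
Truncating the eigenfunction expansion is the idea of \cite{MP1}.
The two linear homotopies that we use are adapted from the proofs of \cite[Theorem 3.2 and Lemma 4.3]{Pr}.
Lifting a homotopy in small steps is the method of Hurewicz and Steenrod \cite{HS},
and steps of variable length are a classical device in covering homotopy theorems; compare \cite{Hur, Cu}.
Lemma \ref{lem:sign} is standard, and Lemma \ref{lem:delta} is a form of the known principle
that $\delta$ in an $\eps$--$\delta$ statement can be chosen continuously; compare \cite{DM}.
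We prove both lemmas, and the proofs below quote nothing from the papers just mentioned.

\section{Preliminaries}

For bounded operators, $b\equiv c$ means that $b-c$ is compact.
A \emph{symmetry} is a self-adjoint unitary.
Formulas involving families are understood pointwise.

\sub{Bounded transform.}
The elements of $\RK$ are the self-adjoint operators having an orthonormal eigenbasis
with eigenvalues $\lambda_n$ such that $|\lambda_n|\to\infty$.
The function $f$ is an increasing bijection $\R\to(-1,1)$.
Hence the bounded transforms of these operators are exactly the operators having an orthonormal eigenbasis
with eigenvalues $\mu_n\in(-1,1)$ such that $|\mu_n|\to1$.
In other words, $f$ is a homeomorphism of $\RK$ onto
\begin{equation}\label{eq:Z}
 \ZZ=\bigl\{a\in\Bsa \bigm| a^2\equiv1 \text{ and } \norm{a\xi}<\norm{\xi} \text{ for all } \xi\neq0\bigr\}.
\end{equation}
Indeed, the conditions in \eqref{eq:Z} say that $1-a^2$ is compact, positive, and injective.
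Then $H$ is the orthogonal sum of the finite-dimensional eigenspaces of $1-a^2$,
and $a$ can be diagonalized on each of them.

In an eigenbasis one sees that $A$ is invertible if and only if $f(A)$ is,
and that $2\cdot\chip(A)-1\equiv f(A)$.
Thus the substitution $s=2P-1$ identifies generalized spectral sections for $\A$ with
\emph{continuous families of symmetries $s$ such that $s\equiv f(\A)$}.

\sub{The sign of an operator.}
If a function $\psi$ is continuous on an open set $U\subset\R$,
then $b\mapsto\psi(b)$ is continuous on the set of $b\in\Bsa$ with spectrum in $U$.
In particular, the symmetry $\sign b=b|b|^{-1}$ depends continuously on an invertible $b\in\Bsa$.
If $b$ is a symmetry, then $\sign b=b$.

\begin{lem}\label{lem:sign}
Let $s$ be a symmetry and let $b\in\Bsa$ satisfy $\norm{b-s}<1$.
Then $b$ is invertible and $\norm{\sign b-s}\leq2\norm{b-s}$.
If in addition $b^2\equiv1$, then $\sign b\equiv b$.
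\end{lem}

\begin{proof}
The spectrum of $b$ lies within distance $\norm{b-s}$ of $\{-1,1\}$.
So $b$ is invertible and $\norm{\sign b-b}\leq\norm{b-s}$, which gives the estimate.
The last claim follows from the identity $b-\sign b=(b^2-1)(b+\sign b)^{-1}$.
\end{proof}

\sub{A continuous choice of $\delta$.}
The next lemma takes the place of partitions of unity.

\begin{lem}\label{lem:delta}
Let $Y$ be a non-empty compact space and let $u,v\colon X\times Y\to[0,+\infty)$
be continuous functions such that $v$ vanishes wherever $u$ does.
Then for each $\eta>0$ there is a continuous function $\delta\colon X\to(0,+\infty)$ such that
\[ u(x,y)\leq\delta(x) \quad\Longrightarrow\quad v(x,y)<\eta. \]
\end{lem}

\begin{proof}
The function $w=u+\max(\eta-v,\,0)$ is continuous and strictly positive. Put
\[ \delta(x)=\tfrac12\min_{y\in Y}w(x,y)>0. \]
If $v(x,y)\geq\eta$, then $u(x,y)=w(x,y)>\delta(x)$, which proves the implication.
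For $x_0\in X$ and $\theta>0$, the open set where $|w(x,y)-w(x_0,y)|<\theta$ contains $\{x_0\}\times Y$.
As $Y$ is compact, it contains $V\times Y$ for a neighbourhood $V$ of $x_0$.
Then $|\delta-\delta(x_0)|<\theta$ on $V$, so $\delta$ is continuous.
\end{proof}

\section{Generalized spectral sections}\label{sec:gss}

\sub{Homotopy Lifting Property.}
We first carry a generalized spectral section along a homotopy.
This recovers the lifting statement of \cite[Theorem 3.1]{Pr} for $\RK$.

\begin{thm}\label{thm:lift}
Let $\A\colon X\times[0,1]\to\RK$ be Riesz continuous.
Every generalized spectral section $P$ for the restriction of $\A$ to $X\times\{0\}$
extends to a generalized spectral section for $\A$.
\end{thm}

\begin{proof}
Put $a=f(\A)$. Apply Lemma \ref{lem:delta} with $Y=[0,1]^2$, $\eta=1$, and
\[ u(x,t,t')=|t-t'|, \qquad v(x,t,t')=\norm{a(x,t)-a(x,t')}. \]
Using the resulting function $\delta$, define continuous families
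\[ a_n(x,t)=a\bigl(x,\,\min(t,\,n\delta(x))\bigr), \qquad n=0,1,2,\dots \]
Then $\norm{a_{n+1}-a_n}<1$ at every point. Let $s_0(x,t)=2P_x-1$ and
\begin{equation}\label{eq:step}
 s_{n+1}=\sign(s_n+a_{n+1}-a_n).
\end{equation}
We claim that $s_n$ is a continuous family of symmetries and $s_n\equiv a_n$. This is true for $n=0$.
If it is true for $n$, then $b=s_n+a_{n+1}-a_n$ satisfies $\norm{b-s_n}<1$ and $b\equiv a_{n+1}$, whence $b^2\equiv1$.
So Lemma \ref{lem:sign} gives the claim for $n+1$.

By \eqref{eq:step}, $s_{n+1}=s_n$ wherever $a_{n+1}=a_n$.
In particular, $s_n(x,0)=2P_x-1$ for all $n$.
Likewise, on the open set $\{(x,t)\mid N\delta(x)>1\}$ we have $a_n=a$, and hence $s_n=s_N$, for all $n\geq N$.
These sets exhaust $X\times[0,1]$ as $N\to\infty$.
Therefore $s=\lim s_n$ is a continuous family of symmetries with $s\equiv a$,
and $(s+1)/2$ is the required extension.
\end{proof}

\sub{Invertible families.}
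We can now prove the equivalence $(2\Leftrightarrow3)$.

\begin{thm}\label{thm:inv}
A Riesz continuous family $\A\colon X\to\RK$ has a generalized spectral section
if and only if it is homotopic in $\RK$ to a family of invertible operators.
\end{thm}

\begin{proof}
For an invertible family $\A'$, the projections $\chip(\A')=(1+\sign f(\A'))/2$ vary continuously
and so form a generalized spectral section.
By Theorem \ref{thm:lift}, every family homotopic to $\A'$ has one too.

Conversely, let $s$ be a continuous family of symmetries with $s\equiv a=f(\A)$. Put
\[ a_t=(1-t)a+ts, \qquad 0\leq t\leq 2/3. \]
Then $a_t\equiv a$, and $\norm{a_t\xi}<\norm{\xi}$ for $\xi\neq0$ because $t<1$. Thus $a_t$ takes values in $\ZZ$.
Since $\norm{a_{2/3}-s}=\norm{a-s}/3<1$, the operators $a_{2/3}$ are invertible.
So $f^{-1}(a_t)$ is a homotopy from $\A$ to an invertible family.
\end{proof}

\section{Spectral sections}\label{sec:ss}

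\sub{Approximation.}
A second application of Lemma \ref{lem:delta} tells us where to truncate a generalized spectral section.

\begin{thm}\label{thm:approx}
Let $P$ be a generalized spectral section for a Riesz continuous family $\A\colon X\to\RK$, and let $0<\eta<1/2$.
Then $P$ is homotopic, through generalized spectral sections for $\A$,
to a spectral section $Q$ such that $\norm{Q_x-P_x}\leq2\eta$ for all $x$.
\end{thm}

\begin{proof}
Put $a=f(\A)$ and $s=2P-1$. Both
\[ k=s-a \qquad\text{and}\qquad h=1-a^2=(1+\A^2)^{-1} \]
are continuous families of compact self-adjoint operators, and each $h_x$ is positive and injective.

Let $Y$ be the closed unit ball of $H$ with the weak topology.
It is compact, and every compact operator is continuous as a map from $Y$ to $H$ with the norm topology.
The inequality
\[ \norm{k_x\xi-k_{x_0}\xi_0}\leq\norm{k_x-k_{x_0}}+\norm{k_{x_0}\xi-k_{x_0}\xi_0} \]
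shows that $v(x,\xi)=\norm{k_x\xi}$ is continuous on $X\times Y$, and the same holds for $u(x,\xi)=\norm{h_x\xi}$.
Since $u$ vanishes only when $\xi=0$, Lemma \ref{lem:delta} provides a continuous function $\delta>0$ such that
\begin{equation}\label{eq:hk}
 \norm{\xi}\leq1 \;\text{ and }\; \norm{h_x\xi}\leq\delta(x) \quad\Longrightarrow\quad \norm{k_x\xi}<\eta.
\end{equation}

Take a continuous $\psi\colon\R\to[0,1]$ with $\psi=0$ on $(-\infty,1/2]$ and $\psi=1$ on $[1,+\infty)$,
and define continuous self-adjoint families
\[ e=\psi(h/\delta), \qquad b=a+eke. \]
We have $\norm{1-e}\leq1$ and $\norm{h(1-e)}\leq\delta$.
Applying \eqref{eq:hk} to the vectors $(1-e_x)\xi$ with $\xi\in Y$,
we get $\norm{k(1-e)}\leq\eta$, and taking adjoints, $\norm{(1-e)k}\leq\eta$. Hence
\[ \norm{s-b}=\norm{k-eke}=\norm{(1-e)k+ek(1-e)}\leq2\eta<1. \]
For $t\in[0,1]$ the operators $b_t=(1-t)s+tb$ therefore satisfy $\norm{b_t-s}\leq2\eta$, and also $b_t\equiv s$.
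By Lemma \ref{lem:sign}, the projections $(1+\sign b_t)/2$ form a homotopy of generalized spectral sections
from $P$ to $Q=(1+\sign b)/2$, and $\norm{Q-P}\leq2\eta$.

Finally, $Q$ satisfies \eqref{eq:ss} with the continuous cut-off function $r=\sqrt{2/\delta}$.
Indeed, suppose that $\A_x\xi=\lambda\xi$ and $|\lambda|\geq r(x)$.
Then $h_x\xi=(1+\lambda^2)^{-1}\xi$ and $(1+\lambda^2)^{-1}<\delta(x)/2$, so $e_x\xi=0$.
It follows that $b_x\xi=a_x\xi=f(\lambda)\xi$.
Thus $Q_x\xi=\xi$ if $\lambda>0$, and $Q_x\xi=0$ if $\lambda<0$.
\end{proof}

\sub{The main theorem.}
It remains to collect the implications.

\begin{thm}[Prokhorova]\label{thm:ss}
For every topological space $X$ and every Riesz continuous family $\A\colon X\to\RK$,
each of the following properties implies the other two:
\begin{enumerate}
 \item There is a spectral section for $\A$.
 \item There is a generalized spectral section for $\A$.
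 \item A Riesz continuous homotopy in $\RK$ joins $\A$ to a family of invertible operators.
\end{enumerate}
Moreover, given $\eps>0$, every generalized spectral section $P$ for $\A$ can be deformed,
through generalized spectral sections, to a spectral section $Q$ with $\sup_x\norm{Q_x-P_x}<\eps$.
\end{thm}

\begin{proof}
Condition \eqref{eq:ss} forces $P_x-\chip(\A_x)$ to have finite rank, so $(1\Rightarrow2)$.
Theorem \ref{thm:inv} is $(2\Leftrightarrow3)$.
Theorem \ref{thm:approx} with $\eta=\min(\eps,1)/3$ gives both $(2\Rightarrow1)$ and the final assertion.
\end{proof}

\section{$\Z_2$-graded case}\label{sec:Cl1}

Suppose that $H$ is graded by a symmetry $\sigma$.
An operator $A$ is \emph{odd} if $\sigma A\sigma=-A$.
A (generalized) spectral section $P$ for a family of odd operators is called a
\emph{(generalized) $\mathrm{Cl}(1)$ spectral section} if $2P-1$ is odd \cite{MP2, Pr}.

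\begin{thm}\label{thm:ss1}
For families of odd operators, Theorem \ref{thm:ss} remains true when (generalized) spectral sections are replaced by
(generalized) $\mathrm{Cl}(1)$ spectral sections and the homotopy in (3) is required to consist of odd operators.
\end{thm}

\begin{proof}
We check that odd data give odd output in Sections \ref{sec:gss} and \ref{sec:ss}.
The functions $f$, $f^{-1}$, and $\sign$ are odd, so they take odd self-adjoint operators to odd ones.
Real linear combinations of bounded odd operators are odd as well.
This covers every formula used there except $b=a+eke$.
In that formula $h=1-a^2$ commutes with $\sigma$, hence so does $e$, and $eke$ is odd together with $k$.
\end{proof}

\end{document}
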